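\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\a}{\mathbf{a}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{A short proof of the trichotomy for generic groups acting on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert and Glasner proved that a generic finitely generated group of
automorphisms of a regular tree is free, and that its closure is discrete,
compact or of index at most $2$. We give a short proof, for both measure and
category. It uses a closed walk in a Schreier graph and a density point, and
needs no Nielsen reduction.
\end{abstract}

\section{Introduction}

Fix $k\geq 3$ and write $A=\Aut(T)$, where $T$ is the regular tree of degree
$k$. We give $A$ the topology of pointwise convergence and the Haar measure
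$\mu$ for which the stabilizer of a vertex has mass $1$. The automorphisms
preserving both classes of the bipartition of $T$ form an open subgroup
$\Aut^0(T)$ of index $2$.

A tuple $\a=(a_1,\ldots,a_n)\in A^n$ generates a subgroup $\langle\a\rangle$.
A statement holds for \emph{generic} $\a$ if the tuples violating it form a
set that is both $\mu^n$-null and meager. Our aim is to reprove the following
theorem of Ab\'ert and Glasner \cite{generic}.

\begin{theorem}\label{main}
For $n\geq 2$ and generic $\a\in A^n$, the group $\Gamma=\langle\a\rangle$ is
free of rank $n$, and exactly one of the following holds:\newline
a) $\Gamma$ is discrete;\newline
b) $\Gamma$ is precompact, or equivalently, fixes a vertex or a geometric
edge;\newline
c) the closure of $\Gamma$ is $\Aut(T)$ or $\Aut^0(T)$.
\end{theorem}

The proof in \cite{generic}, the only one we know of, has two stages. The
first treats an elliptic and a hyperbolic \emph{generator}, by finding
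independent random rooted automorphisms in the powers of the elliptic one.
The second brings a general tuple to this form by Nielsen transformations,
relying on theorems of Weidmann \cite{weidmann} and Lubotzky \cite{lubotzky}.
Freeness is quoted from \cite{abert}.

We work with arbitrary elliptic and hyperbolic \emph{words}, so the second
stage disappears. Independence is not needed either. The finite group that
$\Gamma$ induces on a ball is a measurable function of $\a$, so most small
perturbations of $\a$ leave it unchanged. On the other hand, we find a word
whose action on the ball sweeps out a coset of a symmetric group under such
perturbations. By Lagrange's theorem, the induced group must contain that
symmetric group. Apart from basic facts about trees and Haar measure, the only
result we quote is L\'evy's zero-one law.

Several ideas come from earlier work. From \cite{generic} we keep the plan of
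making one vertex stabilizer dense, using both directions of an axis, and the
passages from there to $\Aut^0(T)$ and from measure to category. Closed walks
that cross an edge of a Schreier graph exactly once were used on rooted trees
by Ab\'ert and Vir\'ag \cite{av} and by Glasner \cite{towers}. Perturbing a
generator below the deepest point of a trajectory is a device of Ab\'ert and
Glasner \cite{almostfree}, who used it to count fixed points. Our proof of
freeness is Ab\'ert's argument \cite{abert}, specialized to trees. What we add
is the walk of Lemma \ref{walk} and its use at a density point in Lemma
\ref{local}.

\bigskip

Section \ref{treesec} collects notation and standard facts. In Section
\ref{densesec} we prove that an elliptic word and a hyperbolic word almost
always force density. Section \ref{trisec} deals with freeness and completes
the proof of Theorem \ref{main}.

\section{Tree automorphisms and Haar measure}\label{treesec}

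Automorphisms act on the left. We write $d$ for the distance in $T$, $B(x,K)$
for the closed ball of radius $K$ around $x$, and $G_x$ for the stabilizer of
$x$ in a group $G$.

An automorphism that fixes neither a vertex nor a geometric edge is
\emph{hyperbolic}. It translates a bi-infinite geodesic, its \emph{axis}. Any
automorphism agreeing with it on an edge of the axis is again hyperbolic, so
the hyperbolic elements form an open set. A finitely generated subgroup of $A$
without hyperbolic elements fixes a vertex or a geometric edge. For these
facts see \cite[I.6.4 and I.6.5]{serre}, applied to the barycentric
subdivision.

Choose a root $o$ and call $|x|=d(o,x)$ the \emph{level} of $x$. For $x\neq o$
let $T_x$ consist of $x$ and its descendants. Let $R_x$ be the compact group
of automorphisms that move only proper descendants of $x$. It is a copy of the
automorphism group of the rooted tree $T_x$.

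Let $f_1,\ldots,f_n$ be a basis of the free group $F_n$. For $w\in F_n$ we
denote by $w(\a)$ its image under $f_i\mapsto a_i$. For $r\in A$ let
$r^{(i)}\in A^n$ have $r$ in position $i$ and $1$ elsewhere. Thus $\a r^{(i)}$
is the tuple $\a$ with $a_i$ replaced by $a_ir$.

\bigskip

Let $E\subseteq A^n$ be a Borel set and $L$ a compact subgroup of $(A_o)^n$.
We write $\Pr(E\mid\a L)$ for the probability that $\a l\in E$, where $l\in L$
is Haar random. For compact subgroups $L\leq H\leq(A_o)^n$, Fubini's theorem
gives
\begin{equation}\label{average}
\Pr(E\mid\a H)=\int_H\Pr(E\mid\a hL)\,dh .
\end{equation}
Taking $H=(A_o)^n$, we see that $E$ is null if $\Pr(E\mid\a L)=0$ for all
$\a$.

For a vertex $v\neq o$ and an index $i$ put
\[
L_N(v,i)=\{r^{(i)}\mid r\in R_v\text{ fixes every vertex of level at most }N\}.
\]
The Lebesgue density theorem takes the following form.

\begin{lemma}\label{density}
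Let $E\subseteq A^n$ be Borel, and fix $v$ and $i$. For almost every $\a\in E$
we have $\Pr(E\mid\a L_N(v,i))\to 1$ as $N\to\infty$.
\end{lemma}

\noindent\textbf{Proof.} Restrict to one of the countably many cosets of
$(A_o)^n$, which is a probability space. The quantity in question is the
conditional probability of $E$ given the $\sigma$-algebra $\mathcal F_N$ of
Borel sets that are right $L_N(v,i)$-invariant. These $\sigma$-algebras
increase. They generate the Borel sets, since $\a\mapsto a_jx$ is
$\mathcal F_N$-measurable for $N\geq|x|$. L\'evy's zero-one law
\cite[Theorem 14.2]{williams} says that in this situation the conditional
probabilities converge almost surely to the indicator of $E$. $\square$

\section{Hyperbolic and elliptic words}\label{densesec}

We say that $\a$ \emph{has an elliptic word} if $w(\a)$ fixes a vertex for
some $1\neq w\in F_n$, and that it \emph{has a hyperbolic word} if
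$\langle\a\rangle$ contains a hyperbolic element. The goal of this section is
to show that almost every tuple with both properties satisfies c).

\bigskip

Put $\rho=\max_i|a_io|=\max_i|a_i^{-1}o|$. Let $X(\a)$ be the Schreier graph
of $\a$ restricted to the vertices of level greater than $\rho$. That is,
$X(\a)$ has an edge $(x,i)$ from $x$ to $a_ix$ whenever both have level
greater than $\rho$. Loops and pairs of parallel edges count as cycles. A walk
may cross edges in either direction. It \emph{spells} a word, written from
right to left, with a letter $f_i$ for each forward crossing of an edge
$(x,i)$ and a letter $f_i^{-1}$ for each backward crossing. We use two
properties of this graph.

\medskip

\noindent(X1) \emph{If a walk from $x$ to $y$ spells $w$, then $w(\a)$ maps the
rooted tree $T_x$ onto $T_y$, and from every vertex of $T_x$ there is a walk
spelling $w$.}

\smallskip

It is enough to check this for an edge $(x,i)$. Since $|x|>\rho$, we have
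$a_i^{-1}o\notin T_x$. So $a_iT_x$ is a half-tree with root $a_ix$ that misses
$o$, and hence equals $T_{a_ix}$. Both half-trees lie at levels greater than
$\rho$.

\medskip

\noindent(X2) \emph{If $w$ has length $\ell$ and $|x|>(\ell+1)\rho$, then there
is a walk from $x$ spelling $w$.}

\smallskip

Indeed, each $a_i^{\pm1}$ changes levels by at most $\rho$.

\bigskip

The first lemma is deterministic. It provides the words that we shall perturb.

\begin{lemma}\label{walk}
Suppose that $\a$ has an elliptic word and that $s$ lies in an infinite
component $Y$ of $X(\a)$. Then there are a vertex $v\neq o$ and an index $i$
with the following property. For infinitely many $N$ there are a vertex
$x\in T_v$ of level $N$ and a closed walk based at $s$ such that\newline
(i) the walk crosses the edge $(x,i)$ exactly once;\newline
(ii) every edge $(y,i)$ of the walk with $y\in T_v$ satisfies $|y|\leq N$.
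\end{lemma}

\noindent\textbf{Proof.} Let $w\neq1$ have length $\ell$, and suppose that
$w(\a)$ fixes $t$. Fix $m>2|t|+(\ell+1)\rho$. As $Y$ is infinite, some vertex
$x_0$ of level $m$ has infinitely many descendants in $Y$. (The vertex $x_0$
itself need not be in $Y$.) The $w(\a)$-orbit of $x_0$ lies on a sphere around
$t$, so it is finite and its levels are at least $m-2|t|$. By (X2), a closed
walk at $x_0$ spells a positive power of $w$. Closed walks in a tree spell
$1\in F_n$, so the component of $x_0$ contains a cycle $C$.

Choose an edge $(v,i)$ of $C$ with $|v|$ maximal. Applying (X1) to a walk from
$x_0$ to $v$ shows that $Y\cap T_v$ is infinite. Also by (X1), for each
$h\geq0$ the edges $(y',j)$ with
\[
(y,j)\in C,\qquad y'\in T_y,\qquad d(y,y')=h
\]
form a finite covering of $C$, that is, a disjoint union of cycles. By the
choice of $v$, it follows that for each $x\in T_v$ the edge $(x,i)$ lies on a
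cycle all of whose edges $(y,j)$ satisfy $|y|\leq|x|$.

Given $N_0$, call an edge \emph{deep} if it has the form $(y,i)$ with
$y\in T_v$ and $|y|\geq N_0$. Since $Y\cap T_v$ is infinite, $Y$ contains deep
edges. Take a shortest walk from $s$ to the set of their endpoints, and let it
end at an endpoint of the deep edge $(x,i)$. By minimality it crosses no deep
edge. Follow this walk, go once around the cycle through $(x,i)$ found above,
and return to $s$ the same way. Then (i) and (ii) hold with
$N=|x|\geq N_0$. $\square$

\bigskip

Let $P_K(\a,s)$ denote the finite permutation group that $\langle\a\rangle_s$
induces on $B(s,K)$.

\begin{lemma}\label{local}
The following holds for almost every $\a$ that has an elliptic word. If $s$
lies in an infinite component of $X(\a)$ and $K\geq0$, then there is
$u\in T_s$ with $d(s,u)=K$ such that $P_{K+1}(\a,s)$ contains every
permutation of the children of $u$, extended by the identity on the rest of
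$B(s,K+1)$.
\end{lemma}

\noindent\textbf{Proof.} By countability we may fix $s$ and $K$. Write
$B=B(s,K+1)$ and $P(\a)=P_{K+1}(\a,s)$. For each permutation of $B$, the
tuples $\a$ for which it belongs to $P(\a)$ form an open set. So the values of
$P$ partition $A^n$ into finitely many Borel sets. Apply Lemma \ref{density}
to each of these sets and to each pair $(v,i)$, and discard all the
exceptional tuples.

Let $\a$ be a remaining tuple that satisfies the hypotheses, and let $E$ be
the set of tuples at which $P$ takes the value $P(\a)$. Take $v$, $i$, $N$,
$x$ and a walk as in Lemma \ref{walk}, with $N$ so large that
$\Pr(E\mid\a L_N(v,i))>1/2$. Pick $z\in T_x$ with $d(x,z)=K$. Since
$R_z^{(i)}\leq L_N(v,i)$, formula (\ref{average}) gives a tuple
$\cc\in\a L_N(v,i)$ with
\begin{equation}\label{half}
\Pr(E\mid\cc R_z^{(i)})>1/2 .
\end{equation}

By (ii), we have $c_jy=a_jy$ for every edge $(y,j)$ of the walk. The tuples
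$\a$ and $\cc$ also have the same $\rho$, so our walk is a closed walk in
$X(\cc)$ too. After reversing it if necessary, it spells $w=qf_ip$, where the
displayed $f_i$ is the crossing of $(x,i)$. Put $g=p(\cc)$ and $u=g^{-1}z$.
By (X1), $g$ maps $T_s$ onto $T_x$. Hence $u\in T_s$, $d(s,u)=K$ and
$g^{-1}R_zg=R_u$. The group $S$ that $R_u$ induces on $B$ consists of the
permutations in the statement, so we must show that $S\leq P(\a)$.

Replace $c_i$ by $c_ir$, where $r\in R_z$. The element $r$ fixes $x$, and it
moves only vertices of $T_x$ at distance at least $K+1$ from $x$. If $(y,i)$
is an edge of the walk other than $(x,i)$, then $y\notin T_x$ by (ii), so $r$
fixes $B(y,K+1)$ pointwise. Therefore, as the letters of $w$ carry the ball
$B$ along the walk, the only step affected is the crossing of $(x,i)$. By (i),
\[
w(\cc r^{(i)})|_B=q(\cc)\,c_ir\,p(\cc)|_B=w(\cc)\,(g^{-1}rg)|_B .
\]
For Haar random $r\in R_z$, this permutation is uniformly distributed on a
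coset of $S$. It belongs to $P(\cc r^{(i)})$, which by (\ref{half}) equals
$P(\a)$ with probability greater than $1/2$. So $P(\a)$ contains more than
half of a coset of $S$. Their intersection is a coset of $S\cap P(\a)$, whose
index in $S$ is therefore less than $2$. Hence $S\leq P(\a)$. $\square$

\bigskip

No further measure theory is needed to pass from these symmetric groups to
density.

\begin{theorem}\label{dense}
For almost every $\a$ that has both an elliptic and a hyperbolic word, the
closure $G$ of $\langle\a\rangle$ contains $\Aut^0(T)$.
\end{theorem}

\noindent\textbf{Proof.} Let $\a$ satisfy the conclusion of Lemma \ref{local}.
Let $b\in\langle\a\rangle$ be hyperbolic, and let $t$ be the vertex of its
axis nearest to $o$. By (X2), $b^jt$ and $b^{j+1}t$ are joined in $X(\a)$
whenever $|j|$ is large. So we can fix $j>0$ such that $s=b^jt$ and
$s'=b^{-j}t$ both lie in infinite components.

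We show by induction on $K\geq1$ that $P_K(\a,s)$ is the full automorphism
group of $B(s,K)$. The parent of $s$ is its predecessor on the axis, while the
parent of $s'$ is its successor. Apply Lemma \ref{local} with $K=0$ at $s$ and
at $s'$, and in the second case conjugate by $b^{2j}$. We find that
$P_1(\a,s)$ contains two different point stabilizers of the symmetric group on
the neighbours of $s$. As $k\geq3$, these generate the symmetric group.

Suppose now that $P_K(\a,s)$ is full. The kernel of the restriction map
\[
\Aut(B(s,K+1))\longrightarrow\Aut(B(s,K))
\]
is a product of symmetric groups, one for each vertex at distance $K$ from
$s$. By Lemma \ref{local}, $P_{K+1}(\a,s)$ contains one of these factors. It
maps onto $\Aut(B(s,K))$, so it is transitive on those vertices and, by
conjugation, contains every factor. Thus it is full as well.

It follows that $A_s\leq G$, and hence $A_y\leq G$ for every $y$ in the orbit
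$Gs$. The group $A_{bs}$ is transitive on each sphere around $bs$, so, as
$k\geq3$, it moves $s$ to some vertex at distance $2$ from $s$. Using $A_s$,
we see that $Gs$ contains every vertex at distance $2$ from $s$. The same then
holds around each point of $Gs$, so $Gs$ contains every vertex at even
distance from $s$. Together with $A_s\leq G$, this gives $\Aut^0(T)\leq G$.
$\square$

\section{Freeness and the trichotomy}\label{trisec}

It remains to prove freeness and to put the cases together. The next lemma is
due to Ab\'ert \cite{abert}.

\begin{lemma}\label{free}
If $1\neq w\in F_n$, then $w(\a)\neq1$ for almost every $\a$.
\end{lemma}

\noindent\textbf{Proof.} Fix an end $\xi_0$ of $T$. For a reduced word
$e_m\cdots e_1$ in the letters $f_i^{\pm1}$ put $\xi_j=e_j(\a)\xi_{j-1}$. We
show by induction on $m$ that $\xi_0,\ldots,\xi_m$ are distinct for almost
every $\a$. The case $m=0$ is trivial. Inverting a coordinate preserves
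nullsets, so we may assume that $e_m=f_i$.

If $\xi_0,\ldots,\xi_{m-1}$ are distinct, then for some $v\neq o$ the end
$\xi_{m-1}$ is an end of $T_v$ and $\xi_0,\ldots,\xi_{m-2}$ are not. Let $E_v$
be the Borel set of tuples for which $v$ has this property and
$\xi_m\in\{\xi_0,\ldots,\xi_{m-1}\}$. It suffices to show that each $E_v$ is
null.

Take $\a\in E_v$ and replace $a_i$ by $a_ir$, where $r\in R_v$ is Haar random.
Since $e_{m-1}\neq f_i^{-1}$, the first $m-1$ steps depend on $a_i$ only
through its values at $\xi_0,\ldots,\xi_{m-2}$. These ends are fixed by $r$.
So $\xi_0,\ldots,\xi_{m-1}$ are unchanged, while $\xi_m$ becomes
$a_ir\xi_{m-1}$. This takes any given value with probability $0$, because
$R_v$ is transitive on each level of $T_v$. Hence
$\Pr(E_v\mid\a R_v^{(i)})=0$ for every coset that meets $E_v$, and $E_v$ is
null by (\ref{average}). $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.} The set $M$ of tuples that have
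both an elliptic and a hyperbolic word is open. Consider the countably many
sets
\[
\{\a\in A^n\mid w(\a)=1\}\qquad\text{and}\qquad
\{\a\in M\mid\langle\a\rangle\cap U=\emptyset\},
\]
where $1\neq w\in F_n$ and $U$ runs over a countable base of nonempty open
subsets of $\Aut^0(T)$. By Lemma \ref{free} and Theorem \ref{dense} they are
null, so they have empty interior. Each is closed in an open set, and is
therefore nowhere dense. So their union is null and meager.

Let $\a$ lie outside this union. Then $\Gamma=\langle\a\rangle$ is free of
rank $n$. If $\a$ has no elliptic word, then $\Gamma$ meets the open subgroup
$A_o$ trivially, which gives a). If $\a$ has no hyperbolic word, then $\Gamma$
fixes a vertex or a geometric edge, which gives b). Otherwise $\a\in M$, so
the closure of $\Gamma$ contains $\Aut^0(T)$, which gives c).

The two conditions in b) are equivalent, since vertex and edge stabilizers are
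compact and a precompact group has no hyperbolic element. Finally, the cases
exclude one another. The infinite group $\Gamma$ cannot be both discrete and
precompact, and in case c) its closure is neither discrete nor compact.
$\square$

\bigskip

\noindent\textbf{Remark.} As noted in \cite{generic}, each case occurs on a
set of infinite measure. For a), choose $2n$ distinct vertices $x_i,y_i$ of a
common level $m$. The tuples with $a_i(T\setminus T_{x_i})=T_{y_i}$ for all
$i$ form a set of measure $k^{-n}$, and by ping-pong no nontrivial word in
them fixes $o$. They satisfy $|a_io|=2m-1$, so different $m$ give disjoint
sets. For b), take for each vertex $x$ the tuples in $(A_x)^n$ for which $x$
is the only fixed vertex of $a_1$. These sets are disjoint and have the same
positive measure. For c), take $a_1$ as in a), so that it is hyperbolic, take
$a_2\in A_o$, and apply Theorem \ref{dense}.

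\end{document}
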